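\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Decay of entanglement in chains and lattices of coupled, driven qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We study $N$ driven qubits with nearest-neighbour couplings of strength $J$, each damped by its own reservoir at a rate $\gamma$. In the secular limit we determine the scaling of the longest possible time of sudden death of entanglement, over all initial states and all time-dependent couplings and local fields. A chain becomes fully separable after a time independent of $N$, however strong the coupling. For long chains and large $J/\gamma$ this time is $\gamma^{-1}\exp[\Theta(J/\gamma)]$. In two or more dimensions there is a threshold: the time is of order $1/\gamma$ at weak coupling and of order $N/\gamma$ at strong coupling. For chains the upper bound also holds without the secular approximation, once the Rabi frequency exceeds a value independent of $N$.
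}

\maketitle

\section{Introduction}

Qubits that relax into separate reservoirs lose their coherence asymptotically, but they can lose their entanglement in a finite time. This sudden death of entanglement was predicted for two atoms \cite{YE}, observed with photons \cite{almeida}, and has since been examined in many settings \cite{HX}. Li and Paraoanu \cite{LP} studied what happens when the qubits are also coupled and resonantly driven. For two qubits in the secular limit they solved the evolution of four families of {\sf X} states. They found that the coupling can produce delayed births of entanglement, so that the last time $t_{ESD}$ at which the state is entangled depends on the coupling in an intricate way. It is then natural to ask how far a coupling can postpone sudden death, and whether a larger system can postpone it further.

Much is known when interactions are absent or weak. The longest lifetime of two uncoupled qubits has been calculated \cite{FFK}, survival times have been studied for driven Markovian channels \cite{GDG}, and uncoupled warm qubits become separable in a finite time \cite{warm}. In interacting arrays, sufficiently strong noise limits the range of entanglement, permits classical simulation, or keeps separable states separable \cite{strong}. In equilibrium, Gibbs states are separable at high temperature \cite{BLMT,KYL}, and weaker properties hold for chains at all temperatures \cite{thermal1D}. For weak unital noise, the state approaches the maximally mixed one after a time of order $\log N$ \cite{ABIN}, but closeness in trace norm does not imply separability. The closest result known to us is that of Nelson {\it et al.} \cite{NRYZG}. They prove that noisy circuits on a lattice of any fixed dimension can be sampled classically beyond a depth independent of $N$, and they list the time of the death of entanglement as an open question.

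In this paper we answer this question for continuous-time evolution. Unlike the result for sampling, the answer depends on the dimension of the lattice.

We consider $N$ qubits on the vertices $j$ of a graph with bonds $b$, evolving according to
\begin{equation}
\dot\rho=\sum_b{\cal A}_b(t)[\rho]+\sum_j{\cal L}_j(t)[\rho],\qquad
{\cal A}_b=-i[h_b,\,\cdot\,].
\label{master}
\end{equation}
Each $h_b(t)$ is a two-qubit Hamiltonian of operator norm at most $J$. Each ${\cal L}_j(t)$ is a single-qubit Lindblad generator, which may include a local field of any strength. All coefficients are piecewise continuous in time. In the secular limit of Ref.~\cite{LP}, where the Rabi frequency $\Omega$ is much larger than the relaxation rate $\Gamma$, the dissipator annihilates the identity and acts as
\begin{equation}
\sigma^x\mapsto-\gamma\sigma^x,\qquad
\sigma^{y,z}\mapsto-\tfrac32\gamma\sigma^{y,z},\qquad \gamma=\Gamma/2 .
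\label{secular}
\end{equation}
The coupling found there is
\begin{equation}
h_b=\frac{\omega_c}{4}\left(2\sigma^x\otimes\sigma^x+\sigma^y\otimes\sigma^y+\sigma^z\otimes\sigma^z\right),
\label{fixed}
\end{equation}
and has norm $|\omega_c|$.

A state is fully separable if it is a mixture of products of single-qubit states. For a given graph and given $J$, let $t_*$ be the supremum of the times at which $\rho(t)$ is not fully separable. The supremum runs over all initial states, couplings and local fields, with the dissipator (\ref{secular}). Thus $t_*$ is the longest possible $t_{ESD}$. We prove the following.

\medskip\noindent
(i) On every graph, $\gamma t_*\le N\ln10$. If the degree is at most $\Delta$ and $J\le10^{-4}\gamma/\Delta^2$, then $\gamma t_*\le4$.

\medskip\noindent
(ii) On an open chain, for all $N$ and all $J$,
\begin{equation}
\gamma t_*\le 4500\,e^{440J/\gamma}.
\label{upper}
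\end{equation}
If $N\ge2$ and $J\ge500\gamma$, then also
\begin{equation}
\gamma t_*\ge\tfrac1{20}\min\left\{N,\;2^{J/(500\gamma)}\right\}.
\label{lower1}
\end{equation}

\noindent
(iii) On a cubic lattice of dimension $d\ge2$ with $N=\ell^d$ sites, $\ell\ge2$, and for $J\ge1000\gamma$,
\begin{equation}
\frac{N}{5\cdot4^d}\le\gamma t_*\le N\ln10 .
\label{lowerd}
\end{equation}

The main results are (ii) and (iii). Statement (i) is elementary and in the spirit of Refs.~\cite{strong}. We need it to establish the threshold. The upper bounds hold for general unital noise, and they also exclude entanglement with any external reference system. The lower bounds are reached from a product state and are certified by a negative partial transpose. We have not tried to optimize the constants.

\section{Secular limit and a criterion for separability}
\label{criterion}

We regard the Hermitian operators on $n$ qubits as a real Hilbert space, with $\langle A,B\rangle=2^{-n}{\rm Tr}AB$ and norm $\|\cdot\|_2$. For superoperators, $\|\cdot\|$ is the induced norm and ${\sf T}$ denotes the transpose. Let ${\cal P}_S$ be the orthogonal projector onto the span of the Pauli strings whose support is exactly $S$. We call its range the sector $S$.

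Until Section~\ref{lowersec} we assume only that ${\cal L}_j[I]=0$ and that
\begin{equation}
\langle A,{\cal L}_j[A]\rangle\le-\gamma\|A\|_2^2
\quad\text{for traceless }A
\label{gap}
\end{equation}
on one qubit. Local fields do not contribute to the left-hand side. The generator then has two properties.

\medskip\noindent
(a) Each ${\cal L}_j$ commutes with every ${\cal P}_S$, and
\[
\sum_j\langle O,{\cal L}_j[O]\rangle\le-\gamma\sum_S|S|\,\|{\cal P}_SO\|_2^2 .
\]
(b) Each ${\cal A}_b$ is antisymmetric, has norm at most $2J$, and leaves $S\setminus b$ unchanged. It connects only sectors with $S\cap b\ne\emptyset$, because a commutator with $h_b$ vanishes on operators that are trivial on $b$ and has zero partial trace over $b$.

\medskip\noindent
The transposed generator has the same properties. In particular, the propagator $\Phi$ over a time $T$ fixes $I$ and has norm at most $e^{-\gamma T}$ on traceless operators.

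To prove separability we use the expansion in Pauli eigenstates of Ref.~\cite{braunstein}. It was combined with a cluster expansion for Gibbs states in Ref.~\cite{KYL}. Here we apply it to both the input and the output of $\Phi$. Let each ${\bf n}_j$ run over the six unit vectors along the coordinate axes, and put
\[
\pi_{\bf n}=\bigotimes_j\frac{I+{\bf n}_j\cdot\sigma_j}{2},\qquad
V_{\bf n}=\bigotimes_j\left(I+3{\bf n}_j\cdot\sigma_j\right).
\]
One checks on the Pauli basis that
\[
X=6^{-N}\sum_{\bf n}{\rm Tr}(\pi_{\bf n}X)\,V_{\bf n}
=3^{-N}\sum_{\bf n}\langle V_{\bf n},X\rangle\,\pi_{\bf n}.
\]
Therefore
\begin{align}
\Phi[X]&=18^{-N}\sum_{{\bf n},{\bf n}'}K({\bf n},{\bf n}')\,{\rm Tr}(\pi_{{\bf n}'}X)\,\pi_{\bf n},\nonumber\\
K({\bf n},{\bf n}')&=\langle V_{\bf n},\Phi[V_{{\bf n}'}]\rangle .
\label{kernel}
\end{align}
If $K\ge0$, the channel measures each qubit in a random Pauli basis and then prepares a product state. Its output is fully separable, and separable from any reference, for every input. If $K\ge0$ on every time interval of length $T$, we may apply this to $[t-T,t]$ for each $t\ge T$, and we obtain $t_*\le T$.

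Since $\|V_{\bf n}-I\|_2^2=10^N-1$, we have
\begin{equation}
|K-1|\le(10^N-1)e^{-\gamma T}.
\label{crude}
\end{equation}
This proves the general bound $\gamma t_*\le N\ln10$.

To remove the dependence on $N$, we divide the qubits into blocks. Bonds that join different blocks will be called cut bonds. For a set $C$ of cut bonds, let $\Phi^C$ be the propagator with the cut bonds outside $C$ switched off. Inclusion and exclusion give
\begin{equation}
\Phi=\sum_CW^C,\qquad W^C=\sum_{C'\subset C}(-1)^{|C\setminus C'|}\Phi^{C'} .
\label{mobius}
\end{equation}
The map $W^C$ is a tensor product over the groups of blocks connected by $C$.

Fix ${\bf n}$ and ${\bf n}'$. For a single block $A$, let $1+w_A$ be the kernel (\ref{kernel}) of that block evolving alone. For a set $A$ of two or more blocks, let $w_A$ be the sum of $\langle V_{\bf n},W^C[V_{{\bf n}'}]\rangle$ over all $C$ that connect the blocks of $A$, evaluated for the subsystem $A$ alone. Then
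\begin{equation}
K=\sum_{\{A_i\}\ {\rm disjoint}}\ \prod_iw_{A_i},
\label{gas}
\end{equation}
where the empty family contributes 1. We claim that $K>0$ provided that, for every block $B$,
\begin{equation}
\sum_{A\ni B}2^{|A|}|w_A|\le1,
\label{KP}
\end{equation}
where $|A|$ is the number of blocks in $A$.

This follows from a standard induction \cite{SS}. Let $z_U$ be the sum (\ref{gas}) restricted to a set $U$ of blocks, so that $z_\emptyset=1$. We show that $z_U\ge z_{U\setminus B}/2>0$ for all $B\in U$. If this holds for smaller sets, then $0<z_{U\setminus A}\le2^{|A|-1}z_{U\setminus B}$ whenever $B\in A\subset U$. By (\ref{KP}),
\[
z_U=z_{U\setminus B}+\sum_{B\in A\subset U}w_Az_{U\setminus A}\ge\tfrac12z_{U\setminus B}.
\]

\section{Weakly coupled qubits}

Take single qubits as blocks, and let $T=4/\gamma$. By (\ref{crude}), a single block contributes at most $18e^{-4}<1/2$ to (\ref{KP}).

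In the Dyson series with respect to the couplings, $W^C$ collects the terms in which every bond of $C$, and no other bond, occurs. The uncoupled propagators are contractions, so
\[
\|W^C\|\le\kappa^{|C|},\qquad\kappa=e^{2JT}-1 .
\]
A connected set of $k$ bonds touches at most $2k$ qubits. If it touches a given qubit, it is traced out by a closed walk of length $2k$ from that qubit, so there are at most $\Delta^{2k}$ such sets. Each qubit contributes a factor 10 from the norms of $V_{\bf n}$ and $V_{{\bf n}'}$, and a factor 2 from (\ref{KP}). The remaining terms of (\ref{KP}) are thus bounded by $\sum_{k\ge1}(400\Delta^2\kappa)^k$.

For $J\le10^{-4}\gamma/\Delta^2$ we have $400\Delta^2\kappa\le1/3$, and this sum is at most $1/2$. Hence $\gamma t_*\le4$, which completes (i).

\section{Chains}
\label{chains}

At strong coupling the Dyson series is of no use, and we must exploit the antisymmetry of ${\cal A}_b$. We do so with weighted norms, an approach related to the many-body quantum walk bounds reviewed in Ref.~\cite{CLY}. The new ingredient is a weight whose range shrinks while its strength grows.

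\subsection{Weighted norms}

Let $f_t(S)$ be a real function of the support, differentiable in $t$, and put $F_t=\sum_Sf_t(S){\cal P}_S$. If $S$ meets the bond $b$, let $o_b(S)$ be the largest difference between the values of $f_t$ on the three sets that meet $b$ and agree with $S$ outside $b$. Otherwise put $o_b(S)=0$.

By (b), the sum of these three sectors is invariant under ${\cal A}_b$. The symmetric part of $e^F{\cal A}_be^{-F}$ is
\[
\tfrac12\left(e^F{\cal A}_be^{-F}-e^{-F}{\cal A}_be^F\right)=\sinh({\rm ad}_F)\,{\cal A}_b ,
\]
where ${\rm ad}_F=[F,\,\cdot\,]$. On the invariant subspace we can subtract a constant from $F$ so that $\|F\|\le o_b/2$. Then $\|{\rm ad}_F\|\le o_b$, and the symmetric part has norm at most $2J\sinh o_b$.

Together with (a), this gives for any solution $O(t)$ of (\ref{master})
\begin{align}
\frac{d}{dt}\|e^FO\|_2^2&\le2\sum_S\lambda(S)\,\|{\cal P}_Se^FO\|_2^2,\label{energy}\\
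\lambda(S)&=\dot f(S)-\gamma|S|+2J\sum_b\sinh o_b(S).\nonumber
\end{align}
The same inequality holds for the transposed evolution.

\subsection{Decay of extended Pauli strings}
\label{extended}

For a range $r\ge2$ and $1\le g\le\infty$, define
\[
\theta(g)=\min\{1,e^{g-r}\},\qquad\varphi(g)=\min\{g,r\}-\theta(g).
\]
These functions satisfy
\[
0\le\varphi\le r,\qquad\partial_r\varphi=\theta,\qquad\partial_g\varphi=1-\theta .
\]
For $S=\{j_1<\dots<j_n\}$, let $g_i=j_{i+1}-j_i$ be the gaps, with $g_n=\infty$. We put
\[
M_r(S)=\sum_{i=1}^n\varphi(g_i),\qquad M_r(\emptyset)=0 .
\]

We first bound the variation of $M_r$ at a bond. Inserting a point next to one end of a gap $g\ge2$ increases $M_r$ by
\[
\varphi(1)+\varphi(g-1)-\varphi(g)=\int_{g-1}^g\theta(s)\,ds-\theta(1),
\]
which lies in $[0,\theta(g)]$. Inserting a point next to an extreme point of $S$, on the outside, increases $M_r$ by $\varphi(1)\in[0,1]$.

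Suppose that $b=\{j,j+1\}$ meets $S$, and let $S_0=S\setminus b$. The set $S_0\cup b$ arises from each of $S_0\cup\{j\}$ and $S_0\cup\{j+1\}$ by one such insertion. Hence $M_r$ varies by at most 1 among the three sets.

The gap into which the insertion is made equals a gap of $S$, or exceeds it by one. Each end of a finite gap $g$ of $S$ is involved for at most two bonds, and these contribute at most $\theta(g)+\theta(g+1)\le(1+e)\theta(g)$. The two outer ends contribute at most 4 in total. For nonempty $S$, the variations of $M_r$, summed over all bonds, are therefore bounded by
\begin{equation}
2(1+e)\sum_{i<n}\theta(g_i)+4\le8\,\partial_rM_r(S).
\label{variation}
\end{equation}

We now fix the parameters
\begin{gather}
\Lambda=1+110J/\gamma,\qquad v=\Lambda\gamma,\qquad R=\lceil40\Lambda\rceil,\nonumber\\
r_0=Re^{4\Lambda},\qquad T=2(r_0-R)/v .
\label{parameters}
\end{gather}
For $0\le t\le T/2$ we choose $f_t=a(t)M_{r(t)}$, with
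\[
r(t)=r_0-vt,\qquad a(t)=\frac1\Lambda\ln\frac{r_0}{r(t)} .
\]
The range falls from $r_0$ to $R$, while $a$ grows from 0 to 4.

Since $\dot a=\gamma/r$ and $M_r(S)\le r|S|$, we have
\[
\dot f(S)\le\gamma|S|-va\,\partial_rM_r(S).
\]
Since $\sinh s\le6.83s$ for $0\le s\le4$, Eq.~(\ref{variation}) gives
\[
2J\sum_b\sinh o_b(S)\le110Ja\,\partial_rM_r(S).
\]
Thus $\lambda(S)\le0$ for every $S$. The noise pays for the growth of $a$, and the shrinking range compensates the coupling. We conclude from (\ref{energy}) that a propagator $\Phi_1$ over a time $T/2$ obeys
\[
\|{\cal P}_S\Phi_1\|\le e^{-4M_R(S)} .
\]

It is convenient to express this in terms of
\[
U(S)=\bigcup_{j\in S}\{j,\dots,j+R-1\},\qquad m(S)=|U(S)| .
\]
We have $m(S)=\sum_i\min\{g_i,R\}$. Because $e^g/g$ increases for $g\ge1$, we also have $\theta(g)\le\min\{g,R\}/R$ when $r=R$. Hence $4M_R\ge3m$. We apply the estimate to the second half of an interval of length $T$, and its transposed version to the first half. This gives
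\begin{equation}
\|{\cal P}_S\Phi{\cal P}_{S'}\|\le e^{-3m(S)-3m(S')} .
\label{decay}
\end{equation}
The bound holds on any segment of the chain, with any set of bonds switched off.

\subsection{Bonds far from the support}
\label{far}

Put $L=\lceil2r_0\rceil$, so that $L\ge vT$ and $L\ge3R$. We divide the chain into blocks of $2L$ sites, the last of which may be shorter. The only sets $A$ with nonzero weight are intervals of blocks.

Consider an interval $A$ of $k\ge2$ blocks, and let $W_A$ be the map (\ref{mobius}) for its $k-1$ cut bonds. The zone of a cut bond consists of the $L$ sites on its left and the $L$ sites on its right, its own endpoints included. Different zones are disjoint. Let $u(S)$ be the number of zones of $A$ that $S$ does not meet. We show that
\begin{equation}
\|{\cal P}_SW_A\|\le2^{k-1}e^{-u(S)L/2}.
\label{cone}
\end{equation}
This is a bound of Lieb--Robinson type \cite{LR} for many bonds at once.

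Attach to each cut bond $c$ an auxiliary space $\mathbb R^2$ with basis $|0\rangle,|1\rangle$, which we call its flag. Let $p_c$ project onto $(|0\rangle+|1\rangle)/\sqrt2$, and replace ${\cal A}_c$ by ${\cal A}_c\otimes p_c$. The transposed propagator becomes
\[
\sum_{C}(\Phi^C)^{\sf T}\otimes\prod_{c\in C}p_c\prod_{c\notin C}(1-p_c).
\]
Its matrix element from all flags 0 to all flags 1 is $2^{1-k}W_A^{\sf T}$.

The sectors are now labelled by a support $\tilde S$ and by the flag values. The map ${\cal A}_c\otimes p_c$ is antisymmetric, has norm at most $2J$, and connects only sectors in which $\tilde S$ meets $c$. Therefore (\ref{energy}) still holds, provided that $o_c$ also includes the variation with respect to the flag of $c$.

Define $\chi_c=L$ if the flag of $c$ is 1, and otherwise
\[
\chi_c=\max\{0,\;L-{\rm dist}(\tilde S,c)\},
\]
with ${\rm dist}(\emptyset,c)=\infty$. Let $f$ be the sum of $\chi_c$ over the $u=u(S)$ cut bonds whose zones $S$ does not meet. Then $f=0$ in the initial sector, where $\tilde S=S$ and all flags are 0. When all flags are 1, $f=uL$.

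The bond $c$ does not change $\chi_c$, since $\chi_c=L$ whenever $\tilde S$ meets $c$. Another bond $b$ changes $\chi_c$ by at most 1. It can do so only if it meets the zone of $c$ and contains the point of $\tilde S$ closest to $c$ on its own side of $c$. At most four bonds qualify for each $c$, and each bond meets at most two zones. Hence $o_b\le2$ and $\sum_bo_b\le4u$.

Using $\sinh s\le2s$ for $0\le s\le2$, we find $\lambda\le16Ju$. It follows that
\[
2^{1-k}\|W_A^{\sf T}{\cal P}_S\|\le e^{-uL+16JTu}.
\]
Since $JT\le L/110$, this proves (\ref{cone}).

\subsection{Time of sudden death}
\label{summation}

The map $W_A$ is a signed sum of $2^{k-1}$ propagators, each of which satisfies (\ref{decay}). We take the geometric mean of the resulting bound and of (\ref{cone}), with exponents $5/6$ and $1/6$:
\[
\|{\cal P}_SW_A{\cal P}_{S'}\|\le2^{k-1}e^{-\frac52m(S)-\frac52m(S')-u(S)L/12}.
\]
The set $S$ meets $k-1-u(S)$ zones. Choosing one point in every second one of them shows that $m(S)\ge R[k-1-u(S)]/2$. Therefore
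\[
\frac{m(S)}2+\frac{u(S)L}{12}\ge\frac{R(k-1)}4\ge10(k-1),
\]
and
\begin{equation}
\|{\cal P}_SW_A{\cal P}_{S'}\|\le(2e^{-10})^{k-1}e^{-2m(S)-2m(S')} .
\label{combined}
\end{equation}

It remains to sum over the supports. We have $\|{\cal P}_SV_{\bf n}\|_2=3^{|S|}$. To leave room for Section~\ref{discussion}, we use only the bound $\beta^{|S|}$ with $\beta=3.1$.

We group the sets $S$ according to $U=U(S)$. Since $S\subset U$, a given $U$ contributes at most $q^{|U|}$ to $\sum_S\beta^{|S|}e^{-2m(S)}$, where $q=(1+\beta)e^{-2}<e^{-1/2}$. The set $U$ is a disjoint union of intervals of length at least $R$, each starting at one of at most $2Lk$ sites. Hence, for $k\ge1$ blocks,
\[
\sum_S\beta^{|S|}e^{-2m(S)}\le\Big(1+\sum_{i\ge R}q^i\Big)^{2Lk}\le\exp\left(6Lke^{-R/2}\right).
\]
From (\ref{parameters}) we have $L\le2.5Re^{R/10}$ and $R\ge40$. Thus $6Le^{-R/2}\le15Re^{-2R/5}\le\zeta$, where $\zeta=10^{-4}$.

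For a single block, the term $S=S'=\emptyset$ of the kernel equals 1, and the other terms are bounded by (\ref{decay}). For longer intervals we use (\ref{combined}). We obtain
\begin{equation}
|w_A|\le
\begin{cases}
e^{2\zeta}-1,&k=1,\\
e^{2k\zeta}(2e^{-10})^{k-1},&k\ge2.
\end{cases}
\label{weights}
\end{equation}
A given block belongs to at most $k$ intervals of $k$ blocks. The left-hand side of (\ref{KP}) is therefore less than $10^{-2}$. This remains true if the bounds (\ref{weights}) are multiplied by $e^{k\zeta}$.

Consequently $K>0$ on every time interval of length $T$, for every $N$. Since $R\le41\Lambda$,
\[
\gamma t_*\le\gamma T\le82\,e^{4\Lambda}\le4500\,e^{440J/\gamma},
\]
which is (\ref{upper}).

\section{States with a single polarized qubit}
\label{lowersec}

For the lower bounds we start from the product states
\begin{equation}
\rho_\pm(0)=2^{-N}(I\pm\sigma_0^x),
\label{initial}
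\end{equation}
in which a corner qubit is polarized and all the others are maximally mixed. It is known that unitary circuits can turn such a state into one with a negative partial transpose \cite{DFC}. We show that this remains possible after a very long delay, with the noise acting throughout.

Because the noise is unital, $\rho_\pm(t)=2^{-N}[I\pm O(t)]$ with $O(0)=\sigma_0^x$. We first leave the couplings off for a time $t_0$, which gives $O(t_0)=e^{-\gamma t_0}\sigma_0^x$. We then proceed in steps of duration $\tau=1/J$, and assume $J\ge500\gamma$. In these steps we use only the fact that the noise is diagonal in the Pauli basis, with single-qubit rates in $[\gamma,2\gamma]$ that are constant during each step.

\subsection{Copying and moving a Pauli operator}

Let $P$ and $P'$ be anticommuting Pauli strings on one bond, with decay rates $\alpha,\alpha'\in[\gamma,4\gamma]$. We apply $h_b=\xi\,iP'P$. The span of $P$ and $P'$ is invariant, and the two coefficients obey
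\[
\dot p=-\alpha p-2\xi p',\qquad\dot p'=2\xi p-\alpha'p' .
\]
Put $\bar\alpha=(\alpha+\alpha')/2$, $\mu=(\alpha-\alpha')/2$ and $\nu=\sqrt{4\xi^2-\mu^2}$. The solution that starts from $P$ is
\[
p=e^{-\bar\alpha t}\Big(\cos\nu t-\frac\mu\nu\sin\nu t\Big),\qquad
p'=e^{-\bar\alpha t}\,\frac{2\xi}\nu\sin\nu t .
\]
Since $|\mu\tau|\le0.003$, the equation $s\cot s=\mu\tau$ has a root in $(1.5,1.6)$. We choose $\xi=s/(2\tau\sin s)$, which is less than $J$. Then $\nu\tau=s$, and the step acts exactly as
\begin{equation}
P\mapsto e^{-\bar\alpha\tau}P' .
\label{step}
\end{equation}

We use two instances of this map,
\[
\sigma^a\otimes I\mapsto\sigma^{a'}\otimes\sigma^c,\qquad
\sigma^a\otimes\sigma^c\mapsto I\otimes\sigma^{c'},
\]
where $a'\ne a$ and $c'\ne c$. In both cases $h_b$ is a multiple of a product of two Pauli matrices.

Call the sites in the support of $O$ marked. The first operation copies a mark to an unmarked neighbour, and the second removes one of two adjacent marks. A mark can thus be moved by one site in two steps. Operations on disjoint bonds run in parallel, and after each step $O$ is a multiple of a single Pauli string. In one step its amplitude is multiplied by at least $e^{-4\gamma\tau}$ for each mark present at the beginning of that step.

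\subsection{Branching}

We work in the cube $\{0,\dots,2^{D+1}-1\}^d$, where $d\ge1$ and $D\ge0$, and perform stages $k=D,D-1,\dots,1$. At the start of stage $k$ the marks form a grid of spacing $2^{k+1}$. For each of the $d$ directions in turn, every mark sends a copy a distance $2^k$ in that direction. This takes fewer than $2^{k+1}$ steps per direction, and the paths of different copies are disjoint. At the end of the last stage there are
\[
N_p=2^{Dd}
\]
marks, on a grid of spacing 2.

While the $i$th direction of stage $k$ is being processed, there are at most $3\cdot2^{(D-k)d+i-1}$ marks, because a travelling copy occupies at most two sites. The number of marks, summed over all steps, is therefore at most
\[
\sum_{k=1}^D2^{k+1}\cdot3\cdot2^{(D-k+1)d}=12N_p\Sigma,
\]
where
\begin{equation}
\Sigma=\sum_{k=0}^{D-1}2^{-k(d-1)} .
\label{Sigma}
\end{equation}
The amplitude of the resulting string satisfies
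\begin{equation}
\delta\ge\exp\left(-\gamma t_0-48N_p\Sigma\gamma/J\right).
\label{amplitude}
\end{equation}
The dimension enters through $\Sigma$. It equals $D$ for a chain, but is at most 2 for $d\ge2$.

\subsection{Delayed birth of entanglement}

We pair each marked site with its unmarked neighbour in the first positive direction. Suppose that the pair carries $\sigma^z\otimes I$. The other cases follow by a cyclic relabelling of the axes, which is a local unitary and does not affect the spectrum of the partial transpose.

We apply the Hamiltonian $(\pi J/8)\,\sigma^x\otimes\sigma^x$ for one step and $(\pi J/8)\,\sigma^y\otimes\sigma^y$ for another. Without noise, $\sigma^z\otimes I$ would become
\[
G=\tfrac12\left(\sigma^z\otimes I+I\otimes\sigma^z+\sigma^x\otimes\sigma^y-\sigma^y\otimes\sigma^x\right).
\]
Transposing the second qubit changes the sign of the third term. The resulting operator $G^{\rm pt}$ acts as $\sigma^z-\sigma^y$ on the span of $|00\rangle$ and $|11\rangle$, so it has the eigenvalues $\pm\sqrt2$.

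The dissipator of a pair has norm at most $4\gamma$, and the propagators with and without it are contractions. By Duhamel's formula, the actual operator $G'$ satisfies $\|G'-G\|_2\le8\gamma\tau$. Partial transposition preserves $\|\cdot\|_2$, and on two qubits the operator norm is at most $2\|\cdot\|_2$. Hence $G'^{\,\rm pt}$ has an eigenvalue of modulus at least
\[
\sqrt2-16\gamma\tau>e^{0.3}.
\]

The final operator $O$ is $\delta$ times a tensor product of $N_p$ such factors and of identities. Its partial transpose with respect to the odd sublattice therefore has an eigenvalue of modulus at least $\delta e^{0.3N_p}$. Suppose that
\begin{equation}
J\ge500\Sigma\gamma,\qquad t_0=\frac{N_p}{5\gamma}.
\label{choice}
\end{equation}
By (\ref{amplitude}), this modulus is at least $e^{0.004N_p}>1$. One of the states $\rho_\pm$ then has a negative partial transpose, and is entangled \cite{peres}, at a time later than $t_0$. We conclude that $\gamma t_*\ge N_p/5$.

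For a chain we take
\[
D=\min\left\{\lfloor\log_2N\rfloor-1,\;\lfloor J/(500\gamma)\rfloor\right\}.
\]
Then (\ref{choice}) is satisfied and $N_p\ge\frac14\min\{N,2^{J/(500\gamma)}\}$, which proves (\ref{lower1}).

For $d\ge2$ and $J\ge1000\gamma$, the first condition in (\ref{choice}) holds for every $D$. Taking $D=\lfloor\log_2\ell\rfloor-1$ gives $N_p\ge N/4^d$, which completes the proof of (\ref{lowerd}).

\section{Discussion: finite driving, finite temperature and fixed couplings}
\label{discussion}

One may ask whether the bound for chains is an artifact of the secular approximation, since the actual damping is not unital. We now show that it is not.

Consider resonant driving $\Omega\sigma^x/2$ in the rotating frame, with amplitude damping $\Gamma$ and thermal occupation $\bar n\ge0$, as in Ref.~\cite{LP}. Put $\Gamma'=(2\bar n+1)\Gamma$. The Bloch equations show that (\ref{gap}) holds with $\gamma=\Gamma'/2$, and that the stationary Bloch vector ${\bf s}$ has length
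\begin{equation}
|{\bf s}|=\frac{\Gamma\sqrt{4\Omega^2+\Gamma'^2}}{2\Omega^2+\Gamma'^2}\le\frac\Gamma\Omega .
\label{bloch}
\end{equation}
More generally, suppose that ${\cal L}_j$ satisfies (\ref{gap}) and annihilates $I+{\bf s}_j\cdot\sigma$, where ${\bf s}_j$ is independent of time and $|{\bf s}_j|\le\epsilon\le e^{-5L}$.

Let ${\cal T}_j$ send $I$ to $I+{\bf s}_j\cdot\sigma$ and fix the three Pauli matrices, and put ${\cal T}=\bigotimes_j{\cal T}_j$. The generators ${\cal T}_j^{-1}{\cal L}_j{\cal T}_j$ annihilate $I$ and agree with ${\cal L}_j$ on traceless operators, so they have property (a). Since $\|{\cal T}_j^{\pm1}-1\|\le\epsilon$, the couplings become
\[
{\cal T}^{-1}{\cal A}_b{\cal T}={\cal A}_b+{\cal R}_b,\qquad\|{\cal R}_b\|\le9J\epsilon,
\]
where ${\cal R}_b$ acts only on $b$. The propagator $\tilde\Phi={\cal T}^{-1}\Phi{\cal T}$ still preserves the trace, and
\[
K=\langle{\cal T}^{\sf T}V_{\bf n},\tilde\Phi\,{\cal T}^{-1}V_{{\bf n}'}\rangle .
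\]
The single-site factors of the two vectors are
\[
(1+3{\bf s}_j\cdot{\bf n}_j)I+3{\bf n}_j\cdot\sigma,\qquad
I+(3{\bf n}'_j-{\bf s}_j)\cdot\sigma .
\]
Up to positive constants, both have the form $I+{\bf u}\cdot\sigma$ with $|{\bf u}|\le\beta$. We can therefore apply the expansion (\ref{gas}) to $\tilde\Phi$ with these vectors, and we need only estimate the effect of ${\cal R}_b$.

Adding one point to $S$ changes $M_r(S)$ by at most $r$ in absolute value. Under arbitrary changes on one bond, the weight of Section~\ref{extended} thus varies by at most $8r_0\le4L$. The weight of Section~\ref{far}, with the flag of that bond included, varies by at most $2L$. Each ${\cal R}_b$, or ${\cal R}_c\otimes p_c$, consequently adds at most $9J\epsilon e^{4L}$ to $\lambda$ in (\ref{energy}). On $k$ blocks, the bounds (\ref{decay}) and (\ref{cone}) are multiplied by at most
\[
\exp\left(2Lk\cdot9J\epsilon e^{4L}\,T\right)\le\exp\left(kL^2e^{-L}\right)\le e^{k\zeta}.
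\]
The empty-support term of a single block is still 1, by trace preservation. The bounds (\ref{weights}) therefore acquire only the factor allowed in Section~\ref{summation}, and $K>0$.

Since $5L\le e^{11\Lambda}$, Eq.~(\ref{bloch}) gives the following result. At any temperature, if
\begin{equation}
\Omega\ge\Gamma\exp\left(e^{11\Lambda}\right),
\label{Omega}
\end{equation}
then every state of the driven, damped chain is fully separable for $\gamma t\ge4500e^{440J/\gamma}$, with no secular approximation. In particular, every stationary state is fully separable. The threshold (\ref{Omega}) is far too large to be of practical use, but it is finite at every coupling and does not depend on $N$.

A second question is whether the lower bounds require tunable couplings. They do not, provided that fast single-qubit pulses are available and the dissipator is kept as in (\ref{secular}). Let every bond carry the fixed coupling (\ref{fixed}). Following the usual decoupling technique \cite{dodd}, we average over local frames as follows.

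First we conjugate the odd sublattice by $\sigma^x$ for half of the time, which leaves $(\omega_c/2)\,\sigma^x\otimes\sigma^x$ on every bond. Next we conjugate each qubit by $\sigma^z$ with probability $1/2$. These choices are independent, except at the two ends of each bond that is to be active, where we may give them any correlation. The active bonds are disjoint, so all other couplings average to zero. Each active bond retains $\xi\,\sigma^x\otimes\sigma^x$, with any desired $|\xi|\le|\omega_c|/2$. Finally, single-qubit Clifford rotations turn this term into the required product of Pauli matrices.

These frame changes leave the noise diagonal and at most permute its rates, which Section~\ref{lowersec} allows. During the initial delay no Clifford rotation is needed. By the Trotter formula, rapid cycling through the frames with strong local fields reproduces the averaged evolution to any accuracy, for each finite $N$. A negative partial transpose is stable under small errors. Thus the lower bounds in (\ref{lower1}) and (\ref{lowerd}) hold for the fixed coupling of Ref.~\cite{LP}, with $J$ replaced by $|\omega_c|/2$.

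The entanglement that appears at late times is very weak. The states of Section~\ref{lowersec} are within $\|O(t)\|_2\le e^{-\gamma t}$ of the maximally mixed state in trace norm. There is therefore no conflict with the results on mixing and sampling \cite{ABIN,NRYZG}. What the construction shows is that, for $d\ge2$, those results cannot be strengthened to exact separability on the same time scales.

The role of the dimension can be read from (\ref{Sigma}). A string with $N_p$ marks can be grown at a damping cost proportional to $N_p$ in the plane, whereas our construction on a line costs $N_p\log N_p$. The gain from partial transposition has an exponent proportional to $N_p$. Equation (\ref{upper}) shows that no other strategy on a chain can do better, apart from constants. A similar distinction between one and higher dimensions is known for evolution in complex time \cite{araki}.

\section{Conclusion}

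We have determined how long couplings and local fields can postpone the sudden death of entanglement in arrays of driven, independently damped qubits. For chains the longest time is bounded independently of the length at every coupling, and for long chains it grows exponentially with $J/\gamma$. For lattices with $d\ge2$, boundedness in $N$ is lost at a finite critical coupling, which lies between $10^{-4}\gamma/(2d)^2$ and $1000\gamma$. For $J\ge1000\gamma$ the longest time is of order $N/\gamma$, the largest order possible on any graph. Our lower bounds use time-dependent control. Whether they can be attained with static Hamiltonians, and the precise value of the critical coupling, remain open.

\end{document}
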